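\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage[round]{natbib}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\marg}{\operatorname{marg}}

\begin{document}
\begin{center}
\textbf{\Large A Short Proof of the Bounds on Cursed Rationalizability}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Cohen and Li show that in a finite supermodular Bayesian game, each round of $\chi$-cursed rationalizability leaves every type a largest and a smallest action. These actions are found by iterating extremal responses, and they converge to the extremal $\chi$-cursed equilibria. We prove the full result from one payoff comparison and one induction. The comparison shows that the join of any surviving action with a response to the previous round's largest profile is again a response to that profile. Any maximal response is therefore the largest survivor. The proof invokes no outside theorem, and it dispenses with the lattice structure of optimal actions, the monotonicity of response maps, and stochastic dominance.
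\end{abstract}

\section{Introduction}\label{sec:intro}

A player may forecast what others will do and still overlook what their actions say about the state. Cursed equilibrium \citep{eysterrabin2005} models this mistake while assuming that the forecast is right. Cursed rationalizability \citep{cohenli2026} asks only that the forecast survive iterated deletion. How much predictive power is lost?

Under strategic complements, the bounds on behavior do not move at all. \citet[Theorems~4.4 and~4.5]{cohenli2026} prove that, at every degree of cursedness, the largest and smallest rationalizable actions form equilibria, and they identify the largest and smallest survivors of every round. Their proof makes three separate arguments about payoffs. Largest responses exist; they increase with opponents' play; and an action that is not below the relevant largest response is deleted.

This paper replaces the three arguments with one. To see the idea, suppose that each of several firms chooses a set of projects, and that all projects are complements, within and across firms. Let a firm's rivals undertake the most that the last round of deletion allows. Pick a portfolio $b$ that is optimal against this play and that cannot be enlarged without loss. Now take any portfolio $a$ that survives the current round. Under the conjecture that justifies $a$, the projects in $a\setminus b$ can be added to $a\cap b$ without loss. They are worth at least as much when the firm holds all of $b$ and its rivals do more. So they can be added to $b$ without loss, which means that there are no such projects. Thus $b$ contains every surviving portfolio, and $b$ itself survives.

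Notice that $b$ was only assumed to be \emph{maximal} among the optimal portfolios, and a maximal element exists in any nonempty finite ordered set. That $b$ is the \emph{largest} optimal portfolio is a conclusion, since every optimal portfolio survives. Convergence needs no further argument about payoffs, because the largest elements of shrinking sets can only fall. Cursedness merely averages payoffs over states, which does not disturb a comparison that holds in every state.

Section~\ref{sec:defs} gives the definitions, Section~\ref{sec:super} the complete proof, and Section~\ref{sec:compare} an account of the steps that have been removed.

\subsection{Related literature}

The theorems proved here belong to \citet{cohenli2026}. Their ancestor under complete information is Theorem~5 of \citet{milgromroberts1990}, whose Lemma~1 already identifies the largest undominated action with a largest best response. Iterating responses from the extremes goes back to \citet{topkis1979} and \citet{vives1990}. The inequality that we use is also classical: Lemma~\ref{lem:join} adapts one half of the proof of the monotonicity theorem of \citet{topkis1978}. Our contribution is to apply it directly to a survivor and a maximal response, after which nothing else about payoffs is needed.

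Other work extends the classical result to new environments. \citet{sobel2019} weakens the complementarity assumption and treats weak dominance. \citet{vanzandt2010} constructs extremal equilibria on general type spaces. Building on his methods, \citet{balbus2025} show that the extremal interim correlated rationalizable profiles of large supermodular games are equilibria. We stay with finite games, as Cohen and Li do.

\section{Definitions}\label{sec:defs}

The model is that of \citet{cohenli2026}. A \textbf{finite Bayesian game} has finitely many players and a finite set of states $\Theta$. Player $i$ has a finite action set $A_i$, a finite type set $T_i$, and a payoff $u_i(a_i,a_{-i},\theta)$. States and type profiles are drawn from a prior $p$ under which every type has positive probability.

A \textbf{conjecture} for $t_i$ is any $\mu\in\Delta(\Theta\times T_{-i}\times A_{-i})$ under which $(\theta,t_{-i})$ has distribution $p(\cdot,\cdot\mid t_i)$. Its \textbf{cursed projection} is $\mu^{\mathrm c}:=p(\cdot,\cdot\mid t_i)\otimes\marg_{A_{-i}}\mu$. Fix an arbitrary degree of cursedness $\chi\in[0,1]$, which we omit from the notation. Type $t_i$'s objective and her set of \textbf{$\chi$-cursed responses} are
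\[
U^{t_i}(a_i;\mu):=\mathbb E_{(1-\chi)\mu+\chi\mu^{\mathrm c}}\big[u_i(a_i,a_{-i},\theta)\big],
\qquad
B^{t_i}(\mu):=\arg\max_{a_i\in A_i}U^{t_i}(a_i;\mu).
\]
The projection pairs $a_{-i}$ with an independent draw $\theta'$ from the posterior. Hence
\begin{equation}\label{eq:average}
U^{t_i}(a_i;\mu)=\mathbb E_\mu\Big[\sum_{\theta'}w_\theta(\theta')\,u_i(a_i,a_{-i},\theta')\Big],
\quad
w_\theta(\theta'):=(1-\chi)\mathbf 1\{\theta'=\theta\}+\chi\,p(\theta'\mid t_i).
\end{equation}
The bracketed sum is the virtual payoff of \citet{eysterrabin2005}; see also \citet[Proposition~2.10]{cohenli2026}.

A strategy profile $\sigma$, with $\sigma_j:T_j\to\Delta(A_j)$, gives type $t_i$ the \textbf{true conjecture}
\[
\mu_\sigma(\theta,t_{-i},a_{-i}):=p(\theta,t_{-i}\mid t_i)\prod_{j\ne i}\sigma_j(a_j\mid t_j).
\]
We abbreviate $B^{t_i}(\mu_\sigma)$ to $B^{t_i}(\sigma)$. The profile is a \textbf{$\chi$-cursed equilibrium} if $\supp\sigma_i(\cdot\mid t_i)\subseteq B^{t_i}(\sigma)$ for all $i$ and $t_i$. We write a pure profile as $x=(x^{t_j})_{j,t_j}$, and put $x(t_{-i}):=(x^{t_j})_{j\ne i}$.

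A family of action sets $X=(X^{t_j})_{j,t_j}$ \textbf{licenses} a conjecture if $a_{-i}\in\prod_{j\ne i}X^{t_j}$ at every point $(\theta,t_{-i},a_{-i})$ of its support.

\begin{definition}[$\chi$-cursed rationalizability]\label{def:cr}
Start from $C^{t_i}(0):=A_i$. Let $C^{t_i}(k+1)$ consist of those actions in $C^{t_i}(k)$ that belong to $B^{t_i}(\mu)$ for some conjecture $\mu$ licensed by $C(k)$. The \textbf{$\chi$-cursed-rationalizable} actions of $t_i$ are those in $C^{t_i}(\infty):=\bigcap_kC^{t_i}(k)$.
\end{definition}

The sets are finite and nested, so $C(k)=C(\infty)$ for all large $k$. A conjecture licensed by $C(k)$ is also licensed by every earlier family, so a response to it passes rounds $1,\dots,k+1$ in turn. That is,
\begin{equation}\label{eq:survive}
C(k)\text{ licenses }\mu\quad\Longrightarrow\quad B^{t_i}(\mu)\subseteq C^{t_i}(k+1).
\end{equation}

\section{Supermodular Bayesian games}\label{sec:super}

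\begin{definition}[Supermodular Bayesian game]\label{def:super}
A finite Bayesian game is \textbf{supermodular} if every $A_i$ is a lattice and the following hold for every player $i$ and state $\theta$:
\begin{enumerate}
\item[(i)] \textbf{Supermodularity.} For all $a,b\in A_i$ and $z\in A_{-i}$,
\[
u_i(a,z,\theta)+u_i(b,z,\theta)\le u_i(a\vee b,z,\theta)+u_i(a\wedge b,z,\theta).
\]
\item[(ii)] \textbf{Increasing differences.} For all $c\le a$ in $A_i$ and $y\le z$ in the product order on $A_{-i}$,
\[
u_i(a,y,\theta)-u_i(c,y,\theta)\le u_i(a,z,\theta)-u_i(c,z,\theta).
\]
\end{enumerate}
\end{definition}

Throughout this section the game is supermodular. The assumptions on payoffs enter only through the following lemma.

\begin{lemma}[Joining responses]\label{lem:join}
Let $x$ be a pure profile, and let $\mu$ be a conjecture for $t_i$ with $a_{-i}\le x(t_{-i})$ on its support. If $a\in B^{t_i}(\mu)$ and $b\in B^{t_i}(x)$, then $a\vee b\in B^{t_i}(x)$.
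\end{lemma}

\begin{proof}
Take $(\theta,t_{-i},y)$ in the support of $\mu$, and set $z:=x(t_{-i})\ge y$. In every state $\theta'$, conditions (ii) and (i) give, in that order,
\begin{align*}
u_i(a,y,\theta')-u_i(a\wedge b,y,\theta')
&\le u_i(a,z,\theta')-u_i(a\wedge b,z,\theta')\\
&\le u_i(a\vee b,z,\theta')-u_i(b,z,\theta').
\end{align*}
Average over $\theta'$ with the nonnegative weights $w_\theta(\theta')$, and then take the expectation under $\mu$. The triple $(\theta,t_{-i},z)$ has distribution $\mu_x$, so \eqref{eq:average} yields
\[
U^{t_i}(a;\mu)-U^{t_i}(a\wedge b;\mu)\;\le\;U^{t_i}(a\vee b;\mu_x)-U^{t_i}(b;\mu_x).
\]
The left side is nonnegative because $a$ is optimal against $\mu$. So $a\vee b$ does at least as well against $\mu_x$ as the optimal action $b$.
\end{proof}

We can now prove Theorem~4.4 of \citet{cohenli2026}. Below, $\max$ and $\min$ denote largest and smallest elements, and their existence is part of the claim.

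\begin{theorem}[Interval theorem]\label{thm:interval}
The recursions
\begin{align*}
\bar x^{t_i,0}&:=\max A_i, & \bar x^{t_i,k+1}&:=\max B^{t_i}(\bar x^{k}),\\
\underline x^{t_i,0}&:=\min A_i, & \underline x^{t_i,k+1}&:=\min B^{t_i}(\underline x^{k})
\end{align*}
define pure profiles $\bar x^k$ and $\underline x^k$ for all $k\ge0$, and for every $i$, $t_i$, and $k$,
\[
\bar x^{t_i,k}=\max C^{t_i}(k),\qquad \underline x^{t_i,k}=\min C^{t_i}(k).
\]
Thus $C^{t_i}(k)$ lies in the order interval $[\underline x^{t_i,k},\bar x^{t_i,k}]$ and contains both endpoints. The upper endpoints weakly decrease, the lower endpoints weakly increase, and after finitely many rounds they equal $\bar x^{t_i}:=\max C^{t_i}(\infty)$ and $\underline x^{t_i}:=\min C^{t_i}(\infty)$.
\end{theorem}

\begin{proof}
At $k=0$ the claim holds because $A_i$ is a finite lattice. Suppose that $\bar x^{t_j,k}=\max C^{t_j}(k)$ for all $j$ and $t_j$, and fix $t_i$. Then $C(k)$ licenses $\mu_{\bar x^k}$, so by \eqref{eq:survive},
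\[
B^{t_i}(\bar x^k)\subseteq C^{t_i}(k+1).
\]
Let $b$ be any maximal element of the nonempty finite set $B^{t_i}(\bar x^k)$. Every $a\in C^{t_i}(k+1)$ is a response to a conjecture licensed by $C(k)$, and such a conjecture has $a_{-i}\le\bar x^k(t_{-i})$ on its support. Lemma~\ref{lem:join} gives $a\vee b\in B^{t_i}(\bar x^k)$. By maximality $a\vee b=b$, that is, $a\le b$. So $b$ is the largest element of both displayed sets, which completes the induction.

Reversing the order on every action set preserves Definition~\ref{def:super} and gives the lower endpoints. The last sentence of the theorem holds because the sets $C^{t_i}(k)$ are nested and eventually equal $C^{t_i}(\infty)$.
\end{proof}

Their Theorem~4.5 follows by reading the recursion after it has stopped moving.

\begin{theorem}[Extremal equilibria]\label{thm:eq}
The pure profiles $\bar x$ and $\underline x$ are $\chi$-cursed equilibria; in particular, a pure $\chi$-cursed equilibrium exists. Every $\chi$-cursed equilibrium $\sigma$, pure or mixed, satisfies $\supp\sigma_i(\cdot\mid t_i)\subseteq[\underline x^{t_i},\bar x^{t_i}]$ for all $i$ and $t_i$.
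\end{theorem}

\begin{proof}
For large $k$ we have $\bar x^{k+1}=\bar x^k=\bar x$, so $\bar x^{t_i}\in B^{t_i}(\bar x)$ for every type. The same holds for $\underline x$. Now let $\sigma$ be any $\chi$-cursed equilibrium. Its supports lie in $C(0)$. If they lie in $C(k)$, then $C(k)$ licenses each type's true conjecture, so they lie in $C(k+1)$ by \eqref{eq:survive}. Hence they lie in $C(\infty)$, and Theorem~\ref{thm:interval} bounds them.
\end{proof}

\begin{corollary}[Uniqueness]\label{cor:unique}
Every type has exactly one $\chi$-cursed-rationalizable action if and only if the game has exactly one $\chi$-cursed equilibrium.
\end{corollary}

\begin{proof}
By Theorems~\ref{thm:interval} and~\ref{thm:eq}, respectively, each condition is equivalent to $\bar x=\underline x$.
\end{proof}

This is their Corollary~4.6. Setting $\chi=0$ throughout gives their Corollary~4.7, on interim correlated rationalizability \citep{dfm2007} and Bayesian Nash equilibrium.

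\section{A comparison to earlier proofs}\label{sec:compare}

The proof in \citet{cohenli2026} has four steps that ours does not.
\begin{enumerate}
\item[(1)] \emph{The sublattice theorem.} To define the bounds, they first establish that the objective is supermodular (via Lemma~4.2(i)) and cite Topkis's theorem that its maximizers form a sublattice. We start from an arbitrary maximal response, which finiteness supplies.
\item[(2)] \emph{Monotone response maps.} To make the bounds converge, they prove that the extremal responses increase with opponents' play (Lemma~4.3). We use only the nesting in Definition~\ref{def:cr}.
\item[(3)] \emph{Stochastic dominance.} They treat the rational and cursed parts of the objective separately, ordering distributions of actions to handle the cursed part (Lemma~4.2(ii)). We average one pointwise inequality.
\item[(4)] \emph{The fixed-point characterization.} To bound all equilibria, they use Corollary~3.2(iv), which imports a result of \citet{dfm2007} through the virtual game. The inclusion needed is immediate from \eqref{eq:survive}.
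\end{enumerate}
This work has not moved into Lemma~\ref{lem:join}. The lemma's two inequalities are those that Cohen and Li need, on top of (1)--(4), for their deletion step. They use the inequalities to contradict the optimality of $a$, which requires knowing beforehand that $a\vee b$ is strictly worse than $b$. We use them to conclude that $a\vee b$ is optimal, which holds for every response $b$. This is why the same comparison also produces the largest response.

Would it be shorter to pass to the virtual game, treat each type as a player, and follow \citet{milgromroberts1990}? Their theorem does not apply directly when $\chi<1$. A belief about pure profiles of that game makes opponents' actions independent of the state given their types, whereas Definition~\ref{def:cr} permits further correlation. One must repeat their dominance argument state by state, and that argument starts from a largest best response, so step~(1) remains. Alternatively, one could order conjectures by stochastic dominance conditional on $(\theta,t_{-i})$, check that the objective is supermodular with increasing differences in that order, and cite Topkis's monotonicity theorem. Written out, that route contains the proof of Lemma~\ref{lem:join} together with these additional constructions.

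Our proof applies each payoff assumption once, and neither can be omitted. Matching pennies, with each player's two actions ordered arbitrarily, satisfies (i) and has no pure equilibrium. A player who chooses from $\{0,1\}^2$, earning $1$ if her two coordinates differ and $0$ otherwise, satisfies (ii) and has no largest rationalizable action.

\section{Conclusion}

The argument uses very little about cursedness. All that matters in \eqref{eq:average} is that the weights on states are nonnegative and do not depend on conjectured or chosen actions. The proof is therefore unchanged if each type has her own degree of cursedness, or, as Cohen and Li note for their results, her own posterior.

It does rely on finiteness, to select a maximal response and to make the deletion stop. With infinite action or type spaces, compactness, continuity, and measurability require attention, and we make no claim to simplify that part of the theory.

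\end{document}
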